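# A short proof that minimum subsidies in price competition are hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis, Chatzigeorgiou, Kanellopoulos, Krimpas, Protopapas and Voudouris proved that the least subsidy enforcing an optimal assignment in a price competition game is NP-hard to approximate within any constant. We give a proof of under a page, using only unit volumes, zero costs and valuations in $\{0,1,2,3\}$. A small extension rules out a logarithmic approximation unless P = NP, which answers a question of theirs. We also give short proofs of their two other principal theorems.

## 1. Previous results and what is new

Caragiannis et al. [1] prove the following theorem. It is Theorem 12 of the arXiv version, whose numbering we use. Definitions are in Section 2.

**Main Theorem.** *Approximating MinSubsidies within any constant factor is NP-hard.*

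To my knowledge, theirs is the only previous proof, and no stronger hardness factor was known. They reduce from vertex cover in $k$-uniform hypergraphs. Their game has vertex vendors, edge vendors and auxiliary vendors, with valuations and volumes tuned to $k$. Their Lemma 13 expresses the subsidies as nested maxima and minima of neighbouring prices. Four rounds of price changes then bring an arbitrary solution to a normal form, and each round must be shown not to increase the cost.

We keep their source problem and their idea of one vendor per vertex and per edge. Two things are new.

1. **The gadget decouples the prices.** Each edge vendor has a low-value buyer who caps its price, so no vertex vendor can profitably take its customers. The feasible prices form a box, and a vertex vendor's subsidy depends only on its own price. The auxiliary vendors and the dependence on $k$ disappear.
2. **One inequality replaces the four rounds.** We read a cover directly from arbitrary prices by taking the cheapest vertex of each edge.

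Section 3 is the whole proof. Its only outside ingredient is the one also used in [1]. A *cover* of a hypergraph is a vertex set meeting every edge.

**Fact A** (Dinur, Guruswami, Khot and Regev [2]). *For every integer $k\ge3$ and every $0<\varepsilon<1$, it is NP-hard to approximate the minimum cover of a $k$-uniform hypergraph within $k-1-\varepsilon$.*

The later sections are supplements. Section 4 improves the hardness factor to $2^{\log^{1-\varepsilon}N}$ on inputs of size $N$. Section 5 reproves the NP-hardness of equilibrium existence and the price-of-anarchy bound (Theorems 9 and 2 of [1]). No result of [1] is used anywhere.

## 2. The model

We follow [1]. There are $n$ buyer types, which we call buyers. Buyer $i$ has volume $\mu_i>0$ and valuation $v_{ij}\ge0$ for vendor $j$. Vendor $j$ has unit cost $c_j\ge0$ and chooses a price $p_j\ge c_j$. Abstaining is an extra option with valuation, cost and price $0$.

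An *assignment* $x$ divides each volume $\mu_i$ into amounts $x_{ij}\ge0$. It is *optimal* if it maximizes the welfare
$$\mathrm{SW}(x)=\sum_{i,j}x_{ij}(v_{ij}-c_j).$$
It is *consistent* with prices $p$ if $x_{ij}>0$ only when $j$ maximizes buyer $i$'s utility $v_{ij}-p_j$.

For a consistent pair $(x,p)$, vendor $j$ earns $u_j=(p_j-c_j)\sum_i x_{ij}$. Let $\theta_j$ be the most it can earn over all choices of its own price and all assignments consistent with the resulting prices. Ties are thus resolved in favour of the deviating vendor. The subsidy that $j$ requires, and the total subsidy, are
$$s_j=\theta_j-u_j\ge0,\qquad S(p)=\sum_j s_j.$$
The pair $(x,p)$ is an *equilibrium* if $S(p)=0$.

**MinSubsidies.** Given a game and an optimal assignment $x$, find prices $p$ consistent with $x$ that minimize $S(p)$.

In all constructions below, costs and unlisted valuations are zero. A buyer never pays a positive price to a vendor she values at zero.

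## 3. Proof of the Main Theorem

**The game.** Let $(V,E)$ be a hypergraph with nonempty edges. Create a vendor for each vertex $j$ and each edge $e$, and the following buyers, each of volume $1$.

| Buyer | Valuations | Assigned by $x$ to |
|---|---|---|
| $a_j$, for $j\in V$ | $2$ for $j$ | $j$ |
| $a_e$, for $e\in E$ | $1$ for $e$ | $e$ |
| $b_e$, for $e\in E$ | $3$ for $e$, and $2$ for each $j\in e$ | $e$ |

Each buyer is assigned to the vendor she values most, so $x$ is the unique optimal assignment.

**The subsidies.** Prices are consistent with $x$ exactly when
$$p_j\in[0,2]\quad(j\in V),\qquad p_e\in[0,1]\quad(e\in E).$$
Indeed, these are the conditions for $a_j$ and $a_e$ to buy. Under them, $b_e$ has utility at least $2$ at $e$ and at most $2$ elsewhere.

Since $b_e$ already has utility at least $2$, a vertex vendor $j$ can sell at a positive price only to $a_j$. Hence $\theta_j=2$.

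For an edge $e$, put $m_e=\min_{j\in e}p_j$. The best alternative to $e$ gives $b_e$ utility $2-m_e$. So $e$ can sell to $b_e$ at prices up to $1+m_e$, and to both $a_e$ and $b_e$ at prices up to $1$. Therefore
$$s_j=2-p_j,\qquad s_e=\max\{2,\,1+m_e\}-2p_e. \tag{1}$$

**From a cover to prices.** Given a cover $C$, set price $1$ on $C\cup E$ and price $2$ on $V\setminus C$. Then every $m_e$ equals $1$, and (1) gives $S(p)=|C|$.

**From prices to a cover.** Given consistent prices $p$, let each edge pick one of its cheapest vertices. The picked vertices form a cover $C$. If $e$ picks $j$, then $m_e=p_j$, so (1) and $p_e\le1$ give
$$s_j+s_e\ \ge\ (2-p_j)+(p_j-1)\ =\ 1.$$
Pair each $j\in C$ with one edge that picked it. These pairs are disjoint and all subsidies are nonnegative, so $S(p)\ge|C|$.

**Conclusion.** The minimum subsidy equals the minimum size of a cover, and $\rho$-approximate prices yield a $\rho$-approximate cover in polynomial time. For any constant $\rho\ge1$, apply Fact A with $k>\rho+2$. ∎

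## 4. No logarithmic approximation

Section 6 of [1] asks whether MinSubsidies has a logarithmic approximation algorithm. Adding one layer to the game above shows that it does not, unless P = NP.

An instance of *depth-three minimum monotone satisfying assignment*, or $\mathrm{MMSA}_3$, consists of:

- a set $Y$ of variables;
- a family $V$ of nonempty subsets of $Y$, called terms;
- a nonempty family $E$ of nonempty subsets of $V$, called clauses.

A set $C\subseteq Y$ is *satisfying* if every clause contains a term $t\subseteq C$. The goal is to find a smallest satisfying set.

**Fact B** (Dinur and Safra [3]). *For every fixed $0<\varepsilon<1$, it is NP-hard to approximate $\mathrm{MMSA}_3$ on instances of size $L$ within $2^{\log^{1-\varepsilon}L}$.*

**Theorem 1.** *For every fixed $0<\varepsilon<1$, it is NP-hard to approximate MinSubsidies on instances of size $N$ within $2^{\log^{1-\varepsilon}N}$. This holds even with zero costs and valuations in $\{0,1,2,3\}$.*

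**Proof.** Start with the game of Section 3 for $(V,E)$. Delete the buyers $a_t$ for $t\in V$, and give each $a_e$ and $b_e$ volume $|Y|$. For each variable $y$, add a vendor $y$ and a buyer $a_y$ of volume $1$ who values $y$ at $3$. For each term $t$ and each $y\in t$, add a *link* buyer who values $y$ at $3$ and $t$ at $2$. Give the link buyers equal volumes summing to $0.1$.

The optimal assignment sends $a_e$ and $b_e$ to $e$, and sends $a_y$ and the link buyers of $y$ to $y$. Nonnegative prices are consistent with it exactly when
$$p_e\le1\quad(e\in E),\qquad p_y\le3\quad(y\in Y),\qquad p_y\le p_t+1\quad(y\in t\in V). \tag{2}$$

*A satisfying set $C$ gives prices with $S(p)\le2|C|$.* Set every $p_e=1$. Set $p_t=1$ if $t\subseteq C$, and $p_t=2$ otherwise. Set $p_y=2$ if $y\in C$, and $p_y=3$ otherwise. Then (2) holds, and the subsidies are as follows.

- Every $m_e$ equals $1$, so $s_e=0$ as before.
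- Vendor $y$ already serves every buyer who values it. Their total volume is at most $1.1$, so $s_y\le1.1(3-p_y)$.
- A term vendor can sell at a positive price only to its own link buyers, and only at prices up to $2$. So $\sum_t s_t\le0.2$.

Since $C$ is nonempty, $S(p)\le1.1|C|+0.2\le2|C|$.

*Consistent prices $p$ give a satisfying set with $|C|\le4S(p)$.* Suppose first that some clause $e$ has $p_t>1.5$ for all $t\in e$. Then $e$ can sell to $b_e$ at price $2.5$, so $s_e\ge2.5|Y|-2|Y|=|Y|/2$. Take $C=Y$.

Otherwise every clause has a term priced at most $1.5$, so $C=\{y:p_y\le2.5\}$ is satisfying by (2). Each $y\in C$ could earn $3$ from $a_y$, so $s_y\ge3-1.1\cdot2.5=1/4$. Again $|C|\le4S(p)$.

Thus a $\rho$-approximation for MinSubsidies gives an $8\rho$-approximation for $\mathrm{MMSA}_3$. Since $N$ is polynomial in $L$, we have $8\cdot2^{\log^{1-\varepsilon}N}\le2^{\log^{1-\varepsilon/2}L}$ for large $L$. Apply Fact B with $\varepsilon/2$. ∎

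## 5. The two other principal theorems of [1]

### Existence of equilibria

The proof in [1] reduces from Exact-3-Cover and attaches to every element a separately analysed game with no equilibrium. We need only one kind of vendor and no such auxiliary game.

A *kernel* of a digraph is a vertex set $K$ such that $j\in K$ if and only if no out-neighbour of $j$ lies in $K$. Kernels are known to describe equilibria of public goods games on directed networks [5, 6]. We make them describe price equilibria.

Deciding whether a loopless digraph has a kernel is NP-hard (Chvátal [4]). For completeness, here is the standard reduction from SAT. Join each pair of opposite literals by a directed 2-cycle. For each clause, add a directed triangle with arcs from all three of its vertices to the clause's literals. The true literals of a satisfying assignment form a kernel. Conversely, a kernel contains exactly one literal of each variable. It also contains a literal of each clause, since otherwise membership would have to alternate around that clause's triangle.

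**Theorem 2** ([1, Theorem 9]). *It is NP-hard to decide whether a price competition game has an equilibrium.*

**Proof.** Let $(V,A)$ be a loopless digraph, and let $d_j$ count the arcs entering or leaving $j$. Put $B=2|A|+3$ and $H=B-\tfrac12$. The vendors are the vertices. The buyers are:

- for each arc $(j,\ell)$, one of volume $1$ who values $j$ at $1$ and $\ell$ at $2$;
- for each $j$, a *rich* one of volume $1$ who values $j$ at $H$;
- for each $j$, one of volume $B-1-d_j$ who values $j$ at $1$.

The buyers who value $j$ positively have total volume $B$.

Whatever the other prices, $j$ can earn $H$ at price $H$. Every other price above $1$ earns less. Indeed, a price in $(1,2]$ earns at most $2(1+d_j)\le B-1$, and above $2$ only the rich buyer can buy. So every equilibrium price is $H$ or at most $1$. We also have two observations.

(a) *If an out-neighbour $\ell$ of $j$ charges at most $1$, then $j$'s unique best price is $H$, and $\theta_j=H$.* Buyer $(j,\ell)$ has utility at least $1$ at $\ell$, so she pays $j$ no positive price. A price of at most $1$ therefore earns at most $B-1<H$.

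(b) *If all out-neighbours of $j$ charge $H$, then $j$'s unique best price is $1$, and $\theta_j=B$.* At price $1$, buyers of outgoing arcs get utility $0$ from $j$ and have nothing better. Buyers of incoming arcs get utility $1$ from $j$ and at most $1$ elsewhere. So $j$ can sell the full volume $B>H$.

By (a) and (b), the vendors charging at most $1$ in an equilibrium form a kernel.

Conversely, let $K$ be a kernel. Set price $1$ on $K$ and $H$ elsewhere. Assign to each $j\in K$ all buyers who value it positively; there is no conflict, since no arc joins two vertices of $K$. Assign to every other vendor its rich buyer, and let the remaining buyers abstain. This assignment is consistent, and by (a) and (b) every vendor earns $\theta_j$. ∎

### Price of anarchy

The key inequality below is the one used in [1]. We obtain it from a single deviation, without first modifying the assignment or comparing it with an optimal one.

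**Theorem 3** ([1, Theorem 2]). *In a game with $n$ buyer types, the optimal welfare is at most $n\cdot\mathrm{SW}(x)$ for every equilibrium $(x,p)$.*

**Proof.** Let $U_i=\max_j(v_{ij}-p_j)$ and $w_i=\max_j(v_{ij}-c_j)$, where both maxima include abstaining. Then $0\le U_i\le w_i$, the optimal welfare is $\sum_i\mu_iw_i$, and
$$\mathrm{SW}(x)=\sum_i\mu_iU_i+\sum_j u_j.$$
Fix $i$ with $w_i>0$, and let vendor $j$ attain $w_i$. At the price $v_{ij}-U_i\ge c_j$, vendor $j$ can sell to all of type $i$. Hence $u_j=\theta_j\ge\mu_i(w_i-U_i)$, and
$$\mu_iw_i\le\mu_iU_i+u_j\le\mathrm{SW}(x).$$
Sum over the at most $n$ such types. ∎

## References

[1] I. Caragiannis, X. Chatzigeorgiou, P. Kanellopoulos, G. A. Krimpas, N. Protopapas and A. A. Voudouris. Efficiency and complexity of price competition among single-product vendors. *Artificial Intelligence* 248 (2017), 9–25. Preliminary version in IJCAI 2015. arXiv:1502.03945.

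[2] I. Dinur, V. Guruswami, S. Khot and O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM Journal on Computing* 34 (2005), 1129–1146.

[3] I. Dinur and S. Safra. On the hardness of approximating label-cover. *Information Processing Letters* 89 (2004), 247–254. Also ECCC TR99-015.

[4] V. Chvátal. On the computational complexity of finding a kernel. Report CRM-300, Centre de Recherches Mathématiques, Université de Montréal, 1973.

[5] C. Papadimitriou and B. Peng. Public goods games in directed networks. arXiv:2106.00718.

[6] J. Huang, Y. Sun, F. Xu and W. Zhao. Public goods provision in directed networks: a kernel approach. arXiv:2512.23193.
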